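# Anisotropic microellipticity without a parametrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the microlocal and microelliptic inclusions of Rodino and Wahlberg for the anisotropic Gabor wave front set. It covers every anisotropy parameter $s>0$ and includes the hypoelliptic case. We move the operator onto the window of the short-time Fourier transform. One Taylor expansion then shows that any decay rate valid for all windows improves itself. The proof uses no composition formula, asymptotic sum, cutoff symbol or parametrix.

## 1. The theorem

Write $z=(x,\xi)\in\mathbb R^{2d}$, $\langle z\rangle=(1+|z|^2)^{1/2}$ and $\mathscr S=\mathscr S(\mathbb R^d)$. The short-time Fourier transform of $u\in\mathscr S'$ with window $\psi\in\mathscr S$ is
$$
V_\psi u(z)=(2\pi)^{-d/2}(u,\Pi(z)\psi),\qquad \Pi(z)\psi(y)=e^{iy\cdot\xi}\psi(y-x).
$$
The pairing is conjugate linear in its second argument.

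Fix $s>0$ and put
$$
\Lambda_\lambda(x,\xi)=(\lambda x,\lambda^s\xi),\qquad \mu(x,\xi)=1+|x|+|\xi|^{1/s}.
$$
A subset of $\mathbb R^{2d}\setminus0$ is *$s$-conic* if it is invariant under all $\Lambda_\lambda$, $\lambda>0$.

Fix also $\varphi\in\mathscr S\setminus0$. A point $z_0\ne0$ lies outside the *anisotropic Gabor wave front set* $\mathrm{WF}^s(u)$ if it has a neighbourhood $U$ such that
$$
\sup_{v\in U,\ \lambda>0}\lambda^N|V_\varphi u(\Lambda_\lambda v)|<\infty\qquad\text{for all }N\ge0. \tag{1}
$$

The isotropic Shubin class $G^M_\rho$, $0\le\rho\le1$, and the anisotropic class $G^{m,s}$ consist of the smooth functions on $\mathbb R^{2d}$ that satisfy, respectively,
$$
|\partial^\gamma a(z)|\le C_\gamma\langle z\rangle^{M-\rho|\gamma|},
\qquad
|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\,\mu^{m-|\alpha|-s|\beta|}
$$
for all multi-indices. We have $G^M_\rho\subseteq G^M_0$. These classes increase with $M$, so we always take $M\ge0$. The Weyl operator with symbol $a$ is denoted by $a^w$.

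Let $a\in G^{m,s}$ and $m_1\le m$. A point $z_0\neq0$ lies outside $\operatorname{char}_{s,m_1}(a)$ if it has an open $s$-conic neighbourhood on which, outside a bounded set,
$$
|a|\ge c\,\mu^{m_1},\qquad
|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\,|a|\,\mu^{-|\alpha|-s|\beta|} \tag{2}
$$
for some $c>0$ and all $\alpha,\beta$.

**Theorem 1** (Rodino–Wahlberg [RW1, Proposition 5.1 and Theorem 6.4]). *Let $s>0$ and $u\in\mathscr S'$.*

*(a) If $a\in G^M_\rho$ with $0\le\rho\le1$, then $\mathrm{WF}^s(a^wu)\subseteq\mathrm{WF}^s(u)$.*

*(b) If $a\in G^{m,s}$ and $m_1\le m$, then*
$$
\mathrm{WF}^s(u)\subseteq\mathrm{WF}^s(a^wu)\cup\operatorname{char}_{s,m_1}(a).
$$

### Previous work

The isotropic theory, $s=1$, goes back to Hörmander [H2]. See [SW] for isotropic micro-hypoellipticity.

For general $s$, the proof of (b) in [RW1] constructs a microlocal parametrix. Besides part (a) and window invariance, it uses:

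- asymptotic summation in $G^{m,s}$ (Lemma 3.2);
- the Weyl product in these classes and its asymptotic expansion (Section 3);
- $s$-conic cutoff symbols (Lemma 3.5);
- a bound for $\mathrm{WF}^s(a^wu)$ by the conic support of $a$ (Proposition 6.2);
- the recursive construction of the parametrix (Lemma 6.3, whose proof is sketched).

The later papers [CRW] and [RW2] quote the theorem from [RW1]. The 2026 paper [RW2] notes that the same proof extends to wider anisotropic classes. For rational $s$ it also develops, within the same calculus, a version for filters of subsets of phase space. The parametrix proof is the only earlier proof of (b) that I know.

### What is new

The contribution is a proof that needs none of the five ingredients above. It uses no result of [RW1], only the elementary facts recalled in Section 2.

The argument also shows that the symbol in (b) need not be anisotropic. Say that $a$ satisfies **(H)** on a set $E\subseteq\mathbb R^{2d}$ if there are $n\ge0$ and $c,\delta>0$ such that
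$$
|a(z)|\ge c\langle z\rangle^{-n},\qquad
|\partial^\gamma a(z)|\le C_\gamma\langle z\rangle^{-\delta}|a(z)|
\qquad(z\in E,\ \gamma\ne0). \tag{H}
$$

**Theorem 2.** *Let $s>0$, $u\in\mathscr S'$, and $a\in G^M_\rho$ with $\rho>0$. Suppose that $a$ satisfies (H) on an open $s$-conic set $\Gamma$, outside a bounded set. Then $\mathrm{WF}^s(u)\cap\Gamma\subseteq\mathrm{WF}^s(a^wu)$.*

This contains Theorem 1(b). Section 5 shows that it applies in more cases. That section also recovers the theorem of [RW1] on polynomial chirps, with equality in every dimension.

Several of the underlying ideas are classical. That a pseudodifferential operator acts on a wave packet essentially as multiplication by its symbol goes back at least to Córdoba and Fefferman [CF]. Comparing $a(z+\cdot)/a(z)$ with $1$ is Hörmander's way of recognising hypoelliptic polynomials [H1, §11.1]. Induction on the decay rate, for all windows at once, is used for Schrödinger equations by Kato and Ito [KI].

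## 2. Standard facts

A family in $\mathscr S$ or in $G_0^M$ is *bounded* if each defining seminorm is bounded on it. The letter $B$ always denotes a bounded subset of $\mathscr S$. We use Peetre's inequality $\langle z+w\rangle^t\lesssim\langle z\rangle^t\langle w\rangle^{|t|}$ freely.

**The short-time Fourier transform** (see [G, §11.2]). A distribution $u\in\mathscr S'$ is controlled by a single Schwartz seminorm. Hence there is $k_0\ge0$ such that, for every $B$,
$$
|V_\psi u(z)|\le C_B\langle z\rangle^{k_0}\qquad(z\in\mathbb R^{2d},\ \psi\in B). \tag{3}
$$
The map $V_\varphi:\mathscr S\to\mathscr S(\mathbb R^{2d})$ is continuous, and $\|\varphi\|_2^2\,(u,f)=\int V_\varphi u\,\overline{V_\varphi f}$ for $f\in\mathscr S$. Taking $f=\Pi(z)\psi$ gives
$$
|V_\psi u(z)|\le C_\varphi\int|V_\varphi u(z+w)|\,|V_\varphi\psi(w)|\,dw. \tag{4}
$$

**Weyl operators.** For $b\in G_0^M$, the operator $b^w$ is defined on $\mathscr S$ by the oscillatory integral
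$$
b^w\psi(x)=(2\pi)^{-d}\iint e^{-iy\cdot\xi}\,b(x+y/2,\xi)\,\psi(x+y)\,dy\,d\xi,
$$
and on $\mathscr S'$ by $(b^wu,f)=(u,\bar b^{\,w}f)$. We have $1^w=I$. A translation of the variables gives
$$
b^w\,\Pi(z)=\Pi(z)\,b(z+\cdot)^w. \tag{5}
$$
We need the usual continuity of $b^w$ on $\mathscr S$ in the following form.

**(W)** *If $b$ ranges over a bounded subset of $G_0^M$ and $\psi$ over a bounded subset of $\mathscr S$, then $b^w\psi$ ranges over a bounded subset of $\mathscr S$.*

To check this, integrate by parts to replace the amplitude by
$$
\langle y\rangle^{-2L}(1-\Delta_\xi)^L\Big\{\langle\xi\rangle^{-2L}(1-\Delta_y)^L\big[b(x+y/2,\xi)\psi(x+y)\big]\Big\}.
$$
For any $N\ge0$, each $x$-derivative of this expression is $O\big(\langle x\rangle^{M-N}\langle y\rangle^{M+N-2L}\langle\xi\rangle^{M-2L}\big)$, uniformly in $b$ and $\psi$. Take $2L>M+N+d$ and integrate in $y$ and $\xi$.

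## 3. The main argument

This section does not involve $s$. Let $E\subseteq\mathbb R^{2d}$ be any set. Say that $u\in\mathscr S'$ has *order $k$ on $E$* if
$$
\sup_{z\in E,\ \psi\in B}\langle z\rangle^{-k}|V_\psi u(z)|<\infty\qquad\text{for every bounded }B\subseteq\mathscr S.
$$
Say that $u$ is *regular on $E$* if it has order $k$ on $E$ for every $k\in\mathbb R$. By (3), every $u$ has some order on $E$, and adding a bounded set to $E$ does not affect regularity.

**Proposition 3.** *Let $u\in\mathscr S'$ and $a\in G^M_\rho$.*

*(a) If $u$ is regular on $E$, so is $a^wu$.*

*(b) Suppose that $\rho>0$ and that $a$ satisfies (H) on $E$. If $a^wu$ is regular on $E$, so is $u$.*

*Proof.* Put $A_z=\bar a(z+\cdot)^w$. By (5), $(a^wu,\Pi(z)\psi)=(u,\Pi(z)A_z\psi)$. In other words,
$$
V_\psi(a^wu)(z)=V_{A_z\psi}\,u(z). \tag{6}
$$

(a) By Peetre's inequality, the symbols $\langle z\rangle^{-M}\bar a(z+\cdot)$ form a bounded family in $G_0^M$. By (W), the windows $\langle z\rangle^{-M}A_z\psi$, with $z\in E$ and $\psi\in B$, form a bounded family in $\mathscr S$. So if $u$ has order $k$ on $E$, then (6) shows that $a^wu$ has order $k+M$ on $E$.

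(b) For $z\in E$, define $r_z$ by
$$
a(z+w)=a(z)\big(1+\langle z\rangle^{-\delta}r_z(w)\big).
$$
Put $p=n+\delta$ and fix an integer $K\ge1$ with $M-\rho K\le-p$. We claim that $\{r_z:z\in E\}$ is bounded in $G_0^{K+p}$. Taylor's formula gives
$$
r_z(w)=\sum_{0<|\gamma|<K}\frac{w^\gamma}{\gamma!}\,\frac{\langle z\rangle^\delta\,\partial^\gamma a(z)}{a(z)}
+\sum_{|\gamma|=K}\frac{Kw^\gamma}{\gamma!}\int_0^1(1-t)^{K-1}\,\frac{\langle z\rangle^\delta\,(\partial^\gamma a)(z+tw)}{a(z)}\,dt .
$$
The first sum is a polynomial in $w$ whose coefficients are bounded for $z\in E$, by (H). For all $|\gamma|\ge K$ and $0\le t\le1$,
$$
\left|\frac{\langle z\rangle^\delta\,(\partial^\gamma a)(z+tw)}{a(z)}\right|
\lesssim\langle z\rangle^{p}\langle z+tw\rangle^{-p}\lesssim\langle w\rangle^{p}.
$$
So the integrals in the second sum, and all their $w$-derivatives, are $O(\langle w\rangle^p)$ uniformly in $z\in E$. This proves the claim.

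Put $R_z=\bar r_z^{\,w}$, so that $A_z=\overline{a(z)}\,(I+\langle z\rangle^{-\delta}R_z)$. Then (6) becomes
$$
\boxed{\;V_\psi u(z)=\frac{V_\psi(a^wu)(z)}{a(z)}-\langle z\rangle^{-\delta}\,V_{R_z\psi}\,u(z),\qquad z\in E.\;} \tag{7}
$$

Suppose that $u$ has order $k$ on $E$, and let $\psi$ range over a bounded set $B$. The first term on the right of (7) decays faster than every power of $\langle z\rangle$, because $a^wu$ is regular on $E$ and $|a(z)|^{-1}\lesssim\langle z\rangle^n$. The second term is $O(\langle z\rangle^{k-\delta})$, because $\{R_z\psi:z\in E,\ \psi\in B\}$ is bounded in $\mathscr S$ by the claim and (W). Both bounds are uniform in $\psi\in B$.

Thus order $k$ on $E$ implies order $k-\delta$ on $E$. Starting from (3) and repeating, we find that $u$ is regular on $E$. ∎

## 4. Proof of the theorems

It remains to pass from the single window in (1) to all windows. This is the usual change-of-window argument (compare [RW1, Proposition 4.2]), which we give in full.

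Put $\sigma=\min(1,s)$ and $\tau=\max(1,s)$, so that
$$
\lambda^\sigma|v|\le|\Lambda_\lambda v|\le\lambda^\tau|v|\qquad(\lambda\ge1). \tag{8}
$$

**Lemma 4.** *A point $z_0\ne0$ lies outside $\mathrm{WF}^s(u)$ if and only if $u$ is regular on some open $s$-conic neighbourhood of $z_0$.*

*Proof.* For $v$ near $z_0$ and $\lambda\le1$, the points $\Lambda_\lambda v$ stay in a bounded set. So only $\lambda\ge1$ matters. The "if" part then follows from the lower bound in (8), with $B=\{\varphi\}$.

Conversely, suppose that (1) holds on the ball $U=\{|v-z_0|<2\varepsilon\}$, where $\varepsilon<|z_0|$. Let $z=\Lambda_\lambda v$ with $|v-z_0|<\varepsilon$ and $\lambda\ge1$. For every $N\ge0$ we claim that
$$
|V_\varphi u(z+w)|\lesssim\lambda^{-N}\langle w\rangle^{k_0+(N+\tau k_0)/\sigma}\qquad(w\in\mathbb R^{2d}). \tag{9}
$$
If $|w|<\varepsilon\lambda^\sigma$, then $z+w\in\Lambda_\lambda U$, and (9) follows from (1). Otherwise $\lambda\lesssim\langle w\rangle^{1/\sigma}$, and (9) follows from the bound $|V_\varphi u(z+w)|\lesssim\lambda^{\tau k_0}\langle w\rangle^{k_0}$ given by (3) and (8).

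Insert (9) into (4). Since $V_\varphi\psi$ decays rapidly, uniformly for $\psi\in B$, we get
$$
|V_\psi u(z)|\lesssim\lambda^{-N}\lesssim\langle z\rangle^{-N/\tau}\qquad(\psi\in B).
$$
So $u$ is regular on $\{\Lambda_\lambda v:|v-z_0|<\varepsilon,\ \lambda>0\}$. ∎

**Proof of Theorem 1(a).** Combine Lemma 4 with Proposition 3(a). ∎

**Proof of Theorem 2.** Let $z_0\in\Gamma\setminus\mathrm{WF}^s(a^wu)$. By Lemma 4, $a^wu$ is regular on an open $s$-conic set $\Gamma'\ni z_0$. By Proposition 3(b), $u$ is regular on $\Gamma\cap\Gamma'$ minus a bounded set, and hence on $\Gamma\cap\Gamma'$. By Lemma 4 again, $z_0\notin\mathrm{WF}^s(u)$. ∎

**Proof of Theorem 1(b).** We have $\langle z\rangle^{1/\tau}\lesssim\mu(z)\lesssim\langle z\rangle^{1/\sigma}$. With $\rho=\sigma/\tau>0$, this gives
$$
\mu(z)^{-|\alpha|-s|\beta|}\lesssim\langle z\rangle^{-\rho(|\alpha|+|\beta|)}.
$$
Hence $G^{m,s}\subseteq G_\rho^{|m|/\sigma}$, and (2) implies (H) with $n=|m_1|/\sigma$ and $\delta=\rho$. Apply Theorem 2 near each point outside $\operatorname{char}_{s,m_1}(a)$. ∎

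## 5. Two consequences

**The harmonic oscillator.** The symbol $a=|x|^2+|\xi|^2\in G^2_1$ satisfies (H) on $\{|z|\ge1\}$. Theorems 1(a) and 2 therefore give
$$
\mathrm{WF}^s\big((|x|^2-\Delta)u\big)=\mathrm{WF}^s(u)\qquad\text{for every }s>0.
$$
Theorem 1(b) applied to $a$ does not give this when $s\ne1$, because $\operatorname{char}_{s,m_1}(a)$ is then nonempty for every $m_1$. Indeed, (2) fails for $\partial_{\xi_1}^2a=2$ along $\xi=0$ if $s>1$. It fails for $\partial_{x_1}^2a=2$ along $x=0$ if $s<1$.

**Chirps.** In [RW1, Theorem 7.1], the inclusion "$\subseteq$" below is proved by non-stationary phase. Equality is obtained there when $d=1$ and the phase is even or odd. Our proof of the inclusion follows the idea of [RW1, Example 7.4].

**Corollary 5.** *Let $P$ be a real polynomial on $\mathbb R^d$ of degree $\ell\ge2$, with principal part $P_\ell$. Then*
$$
\mathrm{WF}^{\ell-1}(e^{iP})=\{(x,\nabla P_\ell(x)):x\ne0\}.
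$$

*Proof.* Put $s=\ell-1$ and $u=e^{iP}$. The symbols $a_j=\xi_j-\partial_jP(x)$ belong to $G^{s,s}$ and satisfy $a_j^wu=0$. As $\lambda\to\infty$,
$$
\lambda^{-s}a_j(\Lambda_\lambda(x,\xi))\to\xi_j-\partial_jP_\ell(x)
$$
locally uniformly. So a point with $\xi\ne\nabla P_\ell(x)$ lies outside $\operatorname{char}_{s,s}(a_j)$ for some $j$. Since $\nabla P_\ell(0)=0$, Theorem 1(b) gives "$\subseteq$".

Now suppose that $(x_0,\nabla P_\ell(x_0))\notin\mathrm{WF}^s(u)$ for some $x_0\ne0$. Since $\mathrm{WF}^s(u)$ is $s$-conic, the inclusion just proved shows that it misses the closed, $\Lambda_\lambda$-invariant set
$$
F=\{(tx_0,\xi):t\ge0,\ \xi\in\mathbb R^d\}.
$$
Cover the compact set $F\cap\{|z|=1\}$ by finitely many of the neighbourhoods from Lemma 4. They cover $F\setminus0$, so $u$ is regular on $F$. Therefore
$$
\int|V_\varphi u(tx_0,\xi)|^2\,d\xi\to0\qquad\text{as }t\to\infty.
$$
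But $|u|=1$, so by Plancherel's theorem this integral equals $\|\varphi\|_2^2>0$ for every $t$. This contradiction proves "$\supseteq$". ∎
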